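\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Singularities of minimizers with Heisenberg target]{Singularities of energy minimizing mappings with Heisenberg target}
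\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Must a minimizer of the Dirichlet energy in $W^{1,2}(\Omega,\Heis^n)$, $\Omega\subset\R^m$, be continuous? Capogna and Lin proved that it must when $m=2$. We show that their theorem fails in every dimension $m\ge3$. Discontinuous minimizers exist whenever $2\le n<m$, and for all $n\ge2$ when $m\ge11$. They can occur even when the boundary values have a Lipschitz extension and Lipschitz mappings are dense. On the other hand, minimizers are locally Lipschitz if $n=1$, and locally H\"older continuous if $m\le4$ and $n$ is large. The examples are explicit, and their minimality is proved by two different calibrations. The H\"older estimate comes from a compactness theorem which is uniform in $n$, and a stability inequality derived from the Kor\'anyi inversion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
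\tableofcontents

\section{Introduction}

This paper concerns the interior regularity of harmonic mappings from a domain $\Omega\subset\R^m$ into the Heisenberg group $\Heis^n$. The subject was opened by Capogna and Lin \cite{CL}. Their work is a stated motivation for the study of Sobolev mappings with Heisenberg target by DeJarnette, Haj{\l}asz, Lukyanenko and Tyson \cite{DHLT}.

A Sobolev mapping $u=(z,t)$ into $\Heis^n=\C^n\times\R$ is horizontal, and so $z$ pulls the standard symplectic form $\omega$ back to zero. The energy of $u$ is
$$
E(u,\Omega)=\int_\Omega|\nabla z|^2 .
$$
Thus we are minimizing the Dirichlet integral under the constraint $z^*\omega=0$. Minimizers with prescribed boundary values exist \cite{CL}. The question is whether they are continuous.

For classical targets the answer depends on curvature and on dimension. Minimizers into nonpositively curved metric spaces are locally Lipschitz \cite{KS}. Minimizers into compact manifolds are smooth outside a set of codimension three \cite{SU1}, and the cavitation map $x/|x|$ from $\B^3$ to $\Sph^2$ is a singular minimizer \cite{BCL,Lin}. For spherical targets of higher dimension, regularity persists in some dimensions above two \cite{SU2}.

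None of this theory applies to $\Heis^n$. Capogna and Lin proved that minimizers on \emph{planar} domains are regular in the interior, and in particular H\"older continuous. In all dimensions they proved a monotonicity formula. To our knowledge, the continuity of minimizers has remained open for every $m\ge3$. See \cite{Tan} for a discussion of the problem, and \cite{ACW} for mappings into $\Heis^1$ which are assumed to be of class $C^2$. For the related problem of minimizing area among Lagrangian or Legendrian surfaces, see \cite{SW,Or,GLO}. The singular cones which arise there are parametrized by Lipschitz mappings.

Our main result is that continuity fails in every dimension $m\ge 3$.

\begin{theorem}\label{main}
Let $n\ge2$, and suppose that $m\ge n+1$ or $m\ge11$. Then there is a bounded mapping $u\in W^{1,2}_{\rm loc}(\R^m,\Heis^n)$ which minimizes the energy in every ball and has no continuous representative.
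\end{theorem}

Dilations of $\Heis^n$ preserve minimality and multiply the energy by an arbitrary positive constant. Hence in these cases there is no small energy regularity theorem either.

Theorem~\ref{main} follows from two examples. Each is the composition of the cavitation map with a horizontal embedding of a sphere. Mappings of this form were used in \cite{DHLT} to disprove the density of Lipschitz mappings. We show that for the right embeddings they minimize the energy.

\begin{proposition}\label{exA}
Let $n\ge2$, put $T(\sigma)=\frac12(\sigma+\sin\sigma\cos\sigma)$, and define a horizontal embedding $\phi:\Sph^n\to\Heis^n$ by
$$
\phi(\theta\cos\sigma,\sin\sigma)=\bigl(e^{i\sigma}\cos\sigma\,\theta,\ T(\sigma)\bigr),
\qquad \theta\in\Sph^{n-1}\subset\R^n,\quad |\sigma|\le\tfrac\pi2 .
$$
Then $\phi(x/|x|)$ minimizes the energy in every ball of $\R^{n+1}$. More generally, it minimizes $\int|\nabla z|^p$ for every integer $2\le p\le n$.
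\end{proposition}

The proof uses the fact that horizontal mappings into $\Heis^n$ have rank at most $n$. This restriction is void when $n\ge m$. In that range Lipschitz boundary values have Lipschitz extensions \cite{Gr,WY1}, and Lipschitz mappings are dense in the Sobolev space \cite[Theorem~1.2]{DHLT}. One might therefore expect regularity. The second example shows otherwise.

\begin{proposition}\label{exB}
For $x=(x',x_{11})\in\R^{10}\times\R$ let
\begin{equation}\label{formula}
z(x)=\frac2{\sqrt3}\,\frac{Q-ix_{11}}{(Q-2ix_{11})^2}\;x'\in\C^{10},
\qquad Q=\sqrt{3|x'|^2+8x_{11}^2}.
\end{equation}
Then $z$ is the projection of a mapping $u(x)=\psi(x/|x|)$, where $\psi:\Sph^{10}\to\Heis^{10}$ is a real analytic horizontal embedding. For every $n\ge10$, $u$ is the unique minimizer in $W^{1,2}(\B^{11},\Heis^n)$ with boundary values $\psi$.
\end{proposition}

In the opposite direction we prove the following.

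\begin{theorem}\label{reg}
Let $\Omega\subset\R^m$, and equip $\Heis^n$ with the Carnot-Carath\'eodory metric.
\begin{itemize}
\item[(a)] For every $m\ge2$, minimizers in $W^{1,2}(\Omega,\Heis^1)$ are locally Lipschitz.
\item[(b)] There are $n_0$ and $\alpha>0$ such that, if $m\in\{3,4\}$ and $n\ge n_0$, then minimizers in $W^{1,2}(\Omega,\Heis^n)$ are locally $\alpha$-H\"older continuous.
\end{itemize}
\end{theorem}

\begin{corollary}
If $m\ge11$, then all minimizers from domains in $\R^m$ to $\Heis^n$ are continuous if and only if $n=1$. If $m=3$, they are all continuous for $n=1$ and for large $n$, but not for $n=2$.
\end{corollary}

The same methods bound the set on which the energy of a minimizer concentrates. Let
$$
\Theta_u(x)=\lim_{r\to0}r^{2-m}E(u,B(x,r)).
$$

\begin{theorem}\label{dim}
If $m\ge3$ and $u\in W^{1,2}(\Omega,\Heis^n)$ is a minimizer, then the set $\{\Theta_u>0\}$ has Hausdorff dimension at most $m-3$. For $n=2$ this bound is attained in every dimension.
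\end{theorem}

We do not claim that $u$ is continuous outside this set. Our results also stop short of a complete classification, and the number $n_0$ comes from a compactness argument and is not explicit. The following cases remain.

\begin{question}
Are minimizers continuous when $5\le m\le10$ and $n\ge m$? Can one take $n_0=m$ in Theorem~\ref{reg}(b)?
\end{question}

Section~\ref{prelim} collects the facts about Sobolev mappings which we need. Section~\ref{examples} contains the two calibrations and the proof of Theorem~\ref{main}. In Section~\ref{compact} we prove a compactness theorem in which $n$ may tend to infinity, and deduce Theorem~\ref{dim}. Parts (b) and (a) of Theorem~\ref{reg} are proved in Sections~\ref{holder} and~\ref{tree}, respectively.

\section{Sobolev mappings into the Heisenberg group}\label{prelim}

\subsection{The Heisenberg group}
In the proofs we allow $1\le n\le\infty$, with $\C^n=\ell^2$ when $n=\infty$. Write $\langle z,w\rangle=\sum_j\bar z_jw_j$ and $\omega(z,w)=\Imag\langle z,w\rangle$. The group $\Heis^n$ is $\C^n\times\R$ with the law
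$$
(z,t)*(z',t')=(z+z',\,t+t'+\omega(z,z')).
$$
The vertical coordinate of \cite{DHLT} is $-2$ times ours. Adding zero coordinates embeds $\Heis^n$ isometrically in every larger Heisenberg group.

A curve $(z,t)$ is horizontal if $\dot t=\omega(z,\dot z)$, and its length is the length of $z$. The resulting distance $d_{cc}$ satisfies
\begin{equation}\label{gauge}
d_{cc}\bigl((z,t),(z',t')\bigr)^2\approx|z-z'|^2+|t'-t-\omega(z,z')|
\end{equation}
with absolute constants. Left translations and unitary transformations of $\C^n$ are isometries. Any two points are joined by a geodesic whose projection lies in a complex affine line.

We use the following case of the extension theorem of Gromov \cite{Gr} and Wenger and Young \cite[Theorem~1.1]{WY1}.

\begin{theorem}[Gromov, Wenger--Young]\label{WY}
If $2\le n<\infty$, then every $L$-Lipschitz mapping from a subset of $\R^2$ to $\Heis^n$ has a $C(n)L$-Lipschitz extension to $\R^2$.
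\end{theorem}

\subsection{Sobolev mappings}
Let $\Omega\subset\R^m$, $m\ge2$, be a bounded Lipschitz domain. The class $W^{1,2}(\Omega,\Heis^n)$ consists of the mappings $u=(z,t)$ such that
$$
z\in W^{1,2}(\Omega,\C^n),\qquad t\in W^{1,1}(\Omega),\qquad dt=\omega(z,dz).
$$
For finite $n$ this is the Korevaar--Schoen class, and $E$ is the Korevaar--Schoen energy; see \cite[Section~2]{CL} and \cite[Section~6.1]{DHLT}.

Such a mapping is a horizontal curve on almost every line in a given direction. Hence, if $f:\Heis^n\to\R$ is $L$-Lipschitz, then $f\circ u\in W^{1,2}$ and $|\partial_e(f\circ u)|\le L|\partial_ez|$ for every $e\in\R^m$. Let $\cM$ be the Hardy--Littlewood maximal operator. The usual pointwise inequality for the functions $d_{cc}(u,q)$ shows that, outside a null set,
\begin{equation}\label{pointwise}
d_{cc}(u(x),u(y))\le C(m)|x-y|\bigl(\cM|\nabla z|(x)+\cM|\nabla z|(y)\bigr)
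\end{equation}
whenever $B(x,2|x-y|)\subset\Omega$. Compare \cite[Section~5]{DHLT}.

A mapping $z\in W^{1,2}(\Omega,\C^n)$ is \emph{isotropic} if $\omega(\partial_iz,\partial_jz)=0$ a.e.\ for all $i,j$. This is equivalent to the form $\omega(z,dz)$ being closed. On a ball, therefore, the isotropic mappings are exactly the projections of Sobolev mappings into $\Heis^n$, and the lift $t$ is unique up to a constant. An isotropic mapping has rank at most $n$ almost everywhere.

\begin{lemma}\label{weak}
Let $B$ be a ball, and let $u_j=(z_j,t_j)\in W^{1,2}(B,\Heis^n)$ have bounded energies. Suppose that $z_j\to z$ in $L^2$ and that $\int_Bt_j$ does not depend on $j$. Then $z$ is isotropic, and it has a lift $u=(z,t)$ such that $t_j\to t$ in $L^1$ and $d_{cc}(u_j,u)\to0$ in $L^2$.
\end{lemma}

\begin{proof}
The forms $dt_j=\omega(z_j,dz_j)$ converge weakly in $L^1$ to $\omega(z,dz)$. By Rellich's theorem $t_j\to t$ in $L^1$, where $dt=\omega(z,dz)$. Now use \eqref{gauge}.
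\end{proof}

\subsection{Minimizers}
\begin{definition}
A mapping $u\in W^{1,2}(\Omega,\Heis^n)$ is a \emph{minimizer} if $E(u,B)\le E(v,B)$ whenever $B\Subset\Omega$ is a ball and $v\in W^{1,2}(\Omega,\Heis^n)$ equals $u$ outside $B$.
\end{definition}

Equivalently, $z$ minimizes the Dirichlet integral among the isotropic mappings in $z+W^{1,2}_0(B,\C^n)$. Indeed, extend such a mapping by $z$ to a slightly larger ball and lift it. The added shell is connected, so the lift can be chosen to equal $t$ there.

Let $m\ge3$, and let $B_r$ denote concentric balls in $\Omega$. For a.e.\ $r$, the extension of $z|_{\partial B_r}$ which is homogeneous of degree zero is isotropic. Comparison with it gives the monotonicity formula (cf.\ \cite[Corollary~4.2]{CL})
\begin{equation}\label{mono}
\frac d{dr}\bigl(r^{2-m}E(u,B_r)\bigr)\ge r^{2-m}\int_{\partial B_r}|\partial_rz|^2 .
\end{equation}
In particular $\Theta_u$ is well defined. If $r^{2-m}E(u,B_r)$ is constant, then $z$, and hence $t$, is homogeneous of degree zero.

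\section{Singular minimizers}\label{examples}

\subsection{Singular minimizers via null Lagrangians}
Lin \cite{Lin} and Avellaneda and Lin \cite{AL} used null Lagrangians to prove the minimality of $x/|x|$ among sphere valued mappings. Their pointwise inequality needs only a bound on the rank. To transfer it to $\Heis^n$, we construct a left inverse of $\phi$ which does not increase areas. The foliation by vertical translates used in the region $\Omega_2$ below is the one in Ritor\'e's isoperimetric calibration \cite{Ri}.

Note first that $T'=\cos^2\sigma$. Hence $\phi$ is horizontal and injective. Its projection $e^{i\sigma}\cos\sigma\,\theta$ induces the round metric $d\sigma^2+\cos^2\sigma\,|d\theta|^2$ on $\Sph^n$.

\begin{lemma}\label{retraction}
There is a bounded Lipschitz mapping $P:\Heis^n\to\R^{n+1}$ with $P\circ\phi={\rm id}_{\Sph^n}$ which has the following property. If $v=(w,\tau)$ is a Sobolev mapping into $\Heis^n$, then at almost every point $D(P\circ v)=L\circ Dw$, where $L:\C^n\to\R^{n+1}$ is a real linear map with $\Vert\Lambda^pL\Vert\le1$ for all $p\ge2$.
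\end{lemma}

\begin{proof}
Write $\rho=|z|$ and $e=z/\rho$. Let $[s]$ be the point of $[-\frac\pi2,\frac\pi2]$ nearest to $s$. We define $\Pi:\Heis^n\to\C^n\times\R$ separately on three closed regions.

On $\Omega_1=\{\rho\le1,\ |t|\le T(\arccos\rho)\}$, let $\sigma=T^{-1}(t)$, so that $\rho\le\cos\sigma$. Put
$$
\Pi=(e^{-i\sigma}z,\ \sin\sigma).
$$
On $\Omega_2=\{\rho\le1,\ |t|\ge T(\arccos\rho)\}$, let $\sigma=\pm\arccos\rho$ have the sign of $t$. Put
$$
\Pi=(e^{-is}\cos s\;e,\ \sin s),\qquad s=[t+\sigma-T(\sigma)].
$$
Here $|s|\ge|\sigma|$, and so $\cos s\le\cos\sigma=\rho$. On $\Omega_3=\{\rho\ge1\}$, put
$$
\Pi=\rho^{-1}(e^{-is}\cos s\;e,\ \sin s),\qquad s=[t].
$$
The definitions agree on the overlaps. The mapping $\Pi$ is bounded and continuous, and it is locally Lipschitz in the Euclidean sense away from the two poles $(0,\pm\pi/4)$. Let $P$ be $\Pi$ followed by the orthogonal projection onto $\R^n\times\R$. Then $P\circ\phi={\rm id}$.

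Consider a horizontal vector with projection $\zeta=(\alpha+i\beta)e+\zeta^\perp$, where $\langle e,\zeta^\perp\rangle=0$. On this vector $d\rho=\alpha$, $dt=\rho\beta$ and $de=(i\beta e+\zeta^\perp)/\rho$. Thus a mapping of the form $\Pi=(Re^{-i\chi}e,h)$, with $R,\chi,h$ real, satisfies
$$
|d\Pi|^2=dR^2+dh^2+R^2(\beta/\rho-d\chi)^2+(R/\rho)^2|\zeta^\perp|^2 .
$$

In $\Omega_1$ we have $d\sigma=\rho\beta/\cos^2\sigma$. With $y=\rho^2/\cos^2\sigma\le1$ we get
$$
|d\Pi|^2=\alpha^2+\bigl(y+(1-y)^2\bigr)\beta^2+|\zeta^\perp|^2\le|\zeta|^2 .
$$

In $\Omega_2$ the mapping is constant where $s=\pm\pi/2$. Elsewhere
$$
ds=\beta\cos\sigma-\alpha\sin\sigma,\qquad
\beta/\rho-ds=\tan\sigma\,(\alpha\cos\sigma+\beta\sin\sigma).
$$
Since $\cos s\le\cos\sigma$,
$$
|d\Pi|^2\le(\beta\cos\sigma-\alpha\sin\sigma)^2+(\alpha\cos\sigma+\beta\sin\sigma)^2+|\zeta^\perp|^2=|\zeta|^2 .
$$

In $\Omega_3$ let $y=\rho^{-2}\le1$. Where $s=t$ we have
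\begin{align*}
|d\Pi|^2&=y^2\alpha^2+\bigl(1+(1-y)^2\cos^2s\bigr)\beta^2+y^2\cos^2s\,|\zeta^\perp|^2\\
&\le(2-y)^2\beta^2+y^2(\alpha^2+|\zeta^\perp|^2).
\end{align*}
The same bound holds where $s=\pm\pi/2$, since there $|d\Pi|=y|\alpha|$.

In every case there is thus $y\in(0,1]$ such that one singular value of the horizontal differential is at most $2-y$ and all the others are at most $y$. As $y(2-y)\le1$, the product of any $p\ge2$ singular values is at most $1$.

The complement of the poles is a finite union of Borel sets, on each of which $\Pi$ is given by one of the formulas just differentiated, smooth near that set. Applying the estimates along geodesics shows that $P$ is $2$-Lipschitz. On the preimage of each of these sets under $v$, the chain rule holds a.e.\ by the locality of approximate derivatives. On the preimage of a pole we take $L=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exA}]
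Let $u=(z,t)=\phi(x/|x|)$, and let $B$ be a ball centered at the origin. Let $v=(w,\tau)$ equal $u$ outside $B$, with $\nabla w\in L^p(B)$.

At almost every point $Dw$ has at most $n$ nonzero singular values $s_1,\dots,s_n$. We compute the trace of $\Lambda^pD(P\circ v)$ in the basis of singular vectors of $Dw$. By Lemma~\ref{retraction} and Maclaurin's inequality,
\begin{equation}\label{calib}
\tr\Lambda^pD(P\circ v)\le\sum_{i_1<\dots<i_p}s_{i_1}\cdots s_{i_p}
\le\binom np\Bigl(\frac{|\nabla w|^2}n\Bigr)^{p/2}.
\end{equation}
For $v=u$ we have $P\circ u=x/|x|$ and $|\nabla z|^2=n/|x|^2$. Both ends of \eqref{calib} then equal $\binom np|x|^{-p}$.

The left side of \eqref{calib} is a sum of $p\times p$ minors of $D(P\circ v)$. Since $P\circ v-P\circ u\in W_0^{1,p}(B)$, its integral over $B$ is the same for $v$ as for $u$. Hence $\int_B|\nabla w|^p\ge\int_B|\nabla z|^p$.
\end{proof}

\subsection{Singular minimizers via Lagrange multipliers}
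The constraint $z^*\omega=0$ is quadratic. Adding it to the energy with a multiplier therefore gives a quadratic functional, and if this functional is convex, then its isotropic critical points are minimizers. Convexity reduces to an inequality of Hardy type, as in the work of J\"ager and Kaul \cite{JK} on the equator map.

\begin{lemma}\label{multiplier}
Let $m\ge3$. Let $z:\R^m\setminus\{0\}\to\C^n$ be smooth, isotropic and homogeneous of degree $0$. Let $b$ be a smooth real vector field on $\R^m\setminus\{0\}$, homogeneous of degree $-1$, such that
$$
\operatorname{div}b=0,\qquad \Delta z=i\,b\cdot\nabla z .
$$
If $B$ is a ball centered at the origin, $v\in W_0^{1,2}(B,\C^n)$, and $z+v$ is isotropic, then
$$
\int_B|\nabla(z+v)|^2-\int_B|\nabla z|^2\ge\int_B\Bigl(\bigl|\nabla|v|\bigr|^2-\tfrac14|b|^2|v|^2\Bigr).
$$
\end{lemma}

\begin{proof}
Extend $v$ by zero. Choose lifts $t$ of $z$ and $\tau$ of $z+v$ which agree outside $B$. The function $h=\tau-t-\omega(z,v)$ is in $W^{1,1}$, has compact support, and satisfies
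$$
\nabla h=2\omega(v,\nabla z)+\omega(v,\nabla v).
$$
By Hardy's inequality $v/|x|\in L^2$, so $|b||\nabla h|\in L^1$.

We claim that $\int b\cdot\nabla h=0$. If $h$ is bounded, cut it off in $B(0,\eps)$ and use $\operatorname{div}b=0$; the error tends to zero with $\eps$, because $m\ge 3$. The general case follows by truncating $h$ and using dominated convergence.

Similarly, the equation for $z$ holds weakly across the origin, and by Hardy's inequality it can be tested with $v$. The difference of the energies is therefore
\begin{align*}
\int|\nabla v|^2-2\Real\langle v,\Delta z\rangle
&=\int|\nabla v|^2+2b\cdot\omega(v,\nabla z)\\
&=\int|\nabla v|^2-b\cdot\omega(v,\nabla v).
\end{align*}
Where $v\ne0$ we have $|\nabla v|^2\ge|\nabla|v||^2+|\omega(v,\nabla v)|^2/|v|^2$. Completing the square proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exB}]
\emph{Step 1: the mapping.} Write
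$$
\rho=|x'|,\quad\theta=\frac{x'}\rho,\quad\xi=\frac{\sqrt{12}\,x_{11}}\rho,\quad y=\xi^2,\quad S=\sqrt{9+2y}.
$$
Then \eqref{formula} reads $z=\Gamma(\xi)\theta$, where $\Gamma=(2S-i\xi)/(S-i\xi)^2$. Using $S'=2\xi/S$ and $|S+i\xi|^2=3(3+y)$, we find
\begin{equation}\label{Gamma}
\Gamma'=\frac{3i(S+i\xi)}{(S-i\xi)^3},\quad
\frac\Gamma{\Gamma'}=-\frac{\xi(5+y)+2iS}{3+y},\quad
\frac{\Gamma''}{\Gamma'}=\frac{-2\xi+12i/S}{3+y}.
\end{equation}
The form $\omega(z,dz)=\omega(\Gamma,\Gamma')\,d\xi$ is closed, and by \eqref{formula} it is real analytic away from the origin. Hence $z$ has a real analytic lift $u=\psi(x/|x|)$.

By \eqref{Gamma}, $\omega(\Gamma,\Gamma')>0$. So $t$ is strictly increasing in $\xi$, and $\Gamma,\Gamma'\ne0$. Near the poles of the sphere, $z$ is a nonvanishing multiple of $x'$. It follows that $\psi$ is an embedding.

\emph{Step 2: the multiplier.} In cylindrical coordinates,
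$$
\rho^2\Delta z=\bigl((12+y)\Gamma''-7\xi\Gamma'-9\Gamma\bigr)\theta .
$$
Insert \eqref{Gamma}. The real part of the coefficient of $\Gamma'\theta$ vanishes, because $-2(12+y)-7(3+y)+9(5+y)=0$. What remains is
$$
\rho^2\Delta z=iG\,\Gamma'\theta,\qquad G(\xi)=\frac{6(51+8y)}{S(3+y)} .
$$
Define
$$
b=\frac1\rho\Bigl(-\frac{G'}9\,\theta,\ \frac{9G-\xi G'}{9\sqrt{12}}\Bigr).
$$
Since $\nabla\xi=\rho^{-1}(-\xi\theta,\sqrt{12})$, we have $b\cdot\nabla\xi=G/\rho^2$. Thus $\Delta z=i\,b\cdot\nabla z$.

With $\Psi=\rho^9G$ we have $9\sqrt{12}\,\rho^9b=(-\partial_{11}\Psi\,\theta,\ \partial_\rho\Psi)$, and so $\operatorname{div}b=0$. The function $g=G/\rho$ is smooth on $\R^{11}\setminus\{0\}$. Hence so is
$$
9\sqrt{12}\,b=(-\partial_{11}g\;x',\ 10g+x'\cdot\nabla_{x'}g).
$$

\emph{Step 3: the size of $b$.} We have $G'=-\lambda\xi G$, where
$$
\lambda=\frac2{9+2y}+\frac2{3+y}-\frac{16}{51+8y},\qquad 0<\lambda\le\frac7{4(3+y)} .
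$$
The upper bound is equivalent to $1683+774y+80y^2\le1728+960y+128y^2$. With $q=y/(3+y)$ it gives
$$
\Bigl(1+\frac{\lambda y}9\Bigr)^2+\frac4{27}\lambda^2y
\le\Bigl(1+\frac{7q}{36}\Bigr)^2+\frac{49}{324}q(1-q)\le1+\frac{5q}9 .
$$
The left side equals $12\rho^2|b|^2/G^2$. Therefore
\begin{equation}\label{bsize}
\rho^2|b|^2\le\frac{(51+8y)^2(27+14y)}{3S^2(3+y)^3}.
\end{equation}

\emph{Step 4: a Hardy inequality.} For any function $\Phi(\xi)$,
$$
\rho^{13/2}\Delta\bigl(\rho^{-9/2}\Phi\bigr)=(12+y)\Phi''+2\xi\Phi'-\tfrac{63}4\Phi .
$$
Take $\Phi=S^{-7/2}$, so that $\Phi'/\Phi=-7\xi/S^2$ and $\Phi''/\Phi=63(y-1)/S^4$. The positive function $f=\rho^{-9/2}\Phi$ then solves $-\Delta f=Vf$ on $\{\rho>0\}$, where
\begin{equation}\label{V}
4\rho^2V=\frac{8127+112y^2}{S^4}.
\end{equation}
For $\eta\in C_0^\infty(\{\rho>0\})$, integration by parts gives
$$
\int|\nabla\eta|^2-V\eta^2=\int f^2|\nabla(\eta/f)|^2\ge0 .
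$$
The axis has codimension ten, so these functions are dense in $W^{1,2}(\R^{11})$. By Fatou's lemma, $\int V\eta^2\le\int|\nabla\eta|^2$ for all $\eta\in W^{1,2}(\R^{11})$.

Finally, \eqref{bsize} and \eqref{V} give $|b|^2<4V$, because for $y\ge0$
\begin{align*}
&3(8127+112y^2)(3+y)^3-(51+8y)^2(27+14y)(9+2y)\\
&\quad=336y^5+1232y^4-915y^3-6759y^2-8181y+26244\\
&\quad=(4y-7)^2(21y^3+150y^2+403y+528)\\
&\qquad\qquad+8y^4+8y^3+11y^2+1640y+372\ >\ 0 .
\end{align*}
Apply Lemma~\ref{multiplier} to $z$, regarded as a mapping into $\C^n$, and take $\eta=|v|$. In every ball centered at the origin, any competitor $z+v\ne z$ has strictly larger energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $u$ minimizes the energy in every ball of $\R^l$, and that $m\ge l$. Then $u(x_1,\dots,x_l)$ minimizes the energy in every ball of $\R^m$. To see this, restrict a competitor to almost every plane parallel to $\R^l$ and use Fubini's theorem.

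If $m\ge n+1$, apply this to Proposition~\ref{exA}. Otherwise $n\ge m\ge11$, and we apply it to Proposition~\ref{exB}. The resulting mapping is nonconstant and homogeneous of degree zero, so it has no continuous representative.
\end{proof}

\section{Compactness of minimizers}\label{compact}

In this section $m\ge3$, and $B_r$ is the ball of radius $r$ about the origin. We begin with a substitute for the gluing lemma of Luckhaus \cite{Lu}. It is important that the constant does not depend on $n$.

\begin{lemma}\label{glue}
Let $2\le n<\infty$, let $A=\{r<|x|<r+\delta\}$, and let $u,v\in W^{1,2}(A,\Heis^n)$. There is $w\in W^{1,2}(A,\Heis^n)$ which equals $v$ near the inner boundary, equals $u$ near the outer boundary, and satisfies
$$
E(w,A)\le C(m)\Bigl(E(u,A)+E(v,A)+\delta^{-2}\int_Ad_{cc}(u,v)^2\Bigr).
$$
\end{lemma}

\begin{proof}
Let $U=\{r+\delta/3<|x|<r+2\delta/3\}$ and $\ell(x)=\dist(x,\partial U)$. Let $f=v$ where $|x|<r+\delta/2$, and $f=u$ elsewhere in $A$. We write $z_u,t_u$ for the components of $u$, and similarly for the other mappings. Put
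$$
g=\cM\bigl((|\nabla z_u|+|\nabla z_v|+\delta^{-1}d_{cc}(u,v))\chi_A\bigr).
$$
Outside a null set,
\begin{equation}\label{fest}
d_{cc}(f(x),f(y))\le C\ell(x)(g(x)+g(y))\quad\text{if }x\in U,\ |x-y|\le\ell(x)/2 .
\end{equation}
This follows from \eqref{pointwise}. If $x$ and $y$ lie on different sides of the middle sphere, we also use $d_{cc}(u(x),v(x))\le\delta g(x)\le9\ell(x)g(x)$.

Subdividing Whitney cubes gives a locally finite triangulation of $U$. Its simplices $\Delta$ have finitely many shapes, depending only on $m$, and $c(m)\ell\le\diam\Delta\le\ell/10$ on $\Delta$. For each vertex $a$, choose $x_a\in B(a,\ell(a)/10)$ outside the null set, such that $g(x_a)$ is at most the mean of $g$ over that ball. Then $g(x_a)\le C\cM g$ on every simplex containing $a$.

Set $w(a)=f(x_a)$. Extend $w$ to the edges by constant speed geodesics, each projecting into a complex affine line. By \eqref{fest}, $w$ is $C\inf_\Delta\cM g$-Lipschitz on the edges of each $m$-simplex $\Delta$.

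After a left translation and a unitary transformation, the image of the boundary of any triangle lies in $\Heis^{\min\{n,3\}}$. So Theorem~\ref{WY} extends $w$ to the triangles, and increases the Lipschitz constants by at most an absolute factor.

For $j=3,\dots,m$ in turn, extend $w$ to the $j$-simplices so that it is constant on rays from their barycenters. Since $j\ge3$, the energy on a $j$-simplex is at most $C$ times its diameter times the energy on its boundary. Also, $w(\Delta)$ is the image of the $2$-skeleton of $\Delta$. Together with \eqref{fest}, this gives
\begin{equation}\label{west}
E(w,\Delta)\le C\int_\Delta(\cM g)^2,\qquad d_{cc}(w,f)\le C\ell\,\cM g\quad\text{a.e.\ in }U .
\end{equation}
The mapping $w$ is locally bounded in $U$, and locally Lipschitz outside a locally finite union of $(m-3)$-simplices. Hence it is a Sobolev mapping locally in $U$.

By \eqref{gauge} and \eqref{west}, $(z_w-z_f)/\ell\in L^2(U)$ and $(t_w-t_f)/\ell\in L^1(U)$. Thus these differences have zero trace on $\partial U$, and we may put $w=f$ on $A\setminus U$. The estimate follows from \eqref{west} and the boundedness of $\cM$ on $L^2$.
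\end{proof}

The next lemma uses piecewise affine interpolation on a randomly shifted lattice, as in \cite{VS}. The resulting failure of horizontality is corrected by one extra coordinate for each edge.

\begin{lemma}\label{finite}
Let $(z,t)\in W^{1,2}(\B^m,\Heis^\infty)$ and $r<1$. Then $z$ is a limit in $W^{1,2}(B_r,\ell^2)$ of isotropic mappings, each of which has values in $\C^N$ for some finite $N$.
\end{lemma}

\begin{proof}
Divide each cube of the lattice $a_0+h\Z^m$ into the $m!$ simplices spanned by monotone paths of coordinate edges. Keep the simplices which meet $B_r$, and let $\lambda_a$ be the piecewise affine hat function of the vertex $a$. Put
$$
z_h=\sum_az(a)\lambda_a,\qquad t_h=\sum_at(a)\lambda_a,\qquad
\eps_{ab}=t(b)-t(a)-\omega(z(a),z(b)).
$$
Since $\sum_a\lambda_a=1$ and $\eps_{ba}=-\eps_{ab}$,
\begin{equation}\label{defect}
dt_h-\omega(z_h,dz_h)=\sum_{\text{edges }ab}\eps_{ab}(\lambda_a\,d\lambda_b-\lambda_b\,d\lambda_a).
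\end{equation}

We claim that the mean over $a_0\in[0,h)^m$ of
\begin{equation}\label{error}
\Vert z_h-z\Vert^2_{W^{1,2}(B_r)}+h^{m-2}\sum_{\text{edges}}|\eps_{ab}|
\end{equation}
tends to zero with $h$. On each simplex, $\partial_iz_h$ is the mean of $\partial_iz$ over one of the edges. The claim for the first term thus follows from the continuity of translations in $L^2$.

For the second term, every edge has the form $b=a+he$ with $e\in\{0,1\}^m$. Horizontality gives
$$
\eps_{ab}=\iint_{0<s<s'<h}\omega\bigl(\partial_ez(a+se),\ \partial_ez(a+s'e)-\partial_ez(a+se)\bigr)\,ds\,ds' .
$$
The mean of the second term is therefore at most
$$
C\sum_e\Vert\partial_ez\Vert_2\sup_{0<s<h}\Vert\partial_ez(\cdot+se)-\partial_ez\Vert_2,
$$
with norms taken over a ball slightly larger than $B_r$. This also tends to zero.

Fix $h$ and $a_0$ for which \eqref{error} is small. Replace the finitely many vectors $z(a)$ by truncations in some $\C^N$, so that \eqref{error} stays small. Identity \eqref{defect} remains valid. Orient each edge so that $\eps_{ab}\ge0$, and append to $z_h$ the coordinate
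$$
w_{ab}=\sqrt{\eps_{ab}}\,(\lambda_a+i\lambda_b).
$$
Then $\omega(w_{ab},dw_{ab})$ is the corresponding term of \eqref{defect}. So the enlarged mapping has the lift $t_h$, and is isotropic. The squared $W^{1,2}$ norm of the new coordinates is at most $Ch^{m-2}\sum|\eps_{ab}|$.
\end{proof}

\begin{theorem}\label{compactness}
Let $2\le n_j<\infty$ be either constantly equal to $n$, or tend to $n=\infty$. Let $u_j=(z_j,t_j)\in W^{1,2}(\B^m,\Heis^{n_j})$ be minimizers with bounded energies. After composing the $u_j$ with isometries and passing to a subsequence, $z_j\to z$ strongly in $W^{1,2}_{\rm loc}(\B^m,\C^n)$. Here $u=(z,t)$ is a minimizer into $\Heis^n$, and $z$ and $t$ have mean zero.

If $n<\infty$, the isometries can be taken to be left translations. If $n=\infty$, we can arrange that the first two coordinates of $z$ vanish.
\end{theorem}

\begin{proof}
Translate so that $z_j$ and $t_j$ have mean zero. If $n<\infty$, a subsequence of $(z_j)$ converges in $L^2$ by Rellich's theorem.

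If $n=\infty$, expand $z_j=\sum_{l\ge1}a_{jl}\varphi_l$ in the nonconstant real Neumann eigenfunctions of the ball, whose eigenvalues $\mu_l$ tend to infinity. By a unitary transformation of $\C^{n_j}$, we arrange that $a_{jl}\in\{0\}^2\times\C^l$ for $l\le n_j-2$. The sums $\sum_l\mu_l|a_{jl}|^2$ are bounded. So a subsequence again converges in $L^2$, and the first two coordinates of the limit vanish.

In both cases Lemma~\ref{weak} gives a limit $u$ with $d_{cc}(u_j,u)\to0$ in $L^2$.

Let $v\in W^{1,2}(\B^m,\Heis^n)$ equal $u$ outside $B_r$, and let $r<s<1$. There are $v_j\in W^{1,2}(B_s,\Heis^{n_j})$ such that $d_{cc}(v_j,v)\to0$ in $L^2(B_s)$ and $E(v_j,B_s)\to E(v,B_s)$. For finite $n$ take $v_j=v$. For $n=\infty$ use Lemmas~\ref{finite} and~\ref{weak}, repeating terms so that the dimensions grow slowly enough.

Divide $B_s\setminus B_r$ into $L$ shells of equal thickness. On one of them, which may depend on $j$, the energies of $u_j$ and $v_j$ are at most $C/L$. Glue $v_j$ to $u_j$ across this shell by Lemma~\ref{glue}. As $d_{cc}(u_j,v_j)\to0$ in $L^2(B_s\setminus B_r)$, the minimality of $u_j$ gives
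$$
\limsup_{j\to\infty}E(u_j,B_r)\le E(v,B_s)+C/L .
$$
Let $L\to\infty$ and then $s\to r$. By lower semicontinuity,
$$
E(u,B_r)\le\liminf_j E(u_j,B_r)\le\limsup_j E(u_j,B_r)\le E(v,B_r).
$$
Hence $u$ is a minimizer. Taking $v=u$ shows that the energies converge, and so the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
For $n=1$ the set is empty by Theorem~\ref{reg}(a), which is proved independently in Section~\ref{tree}. For $n\ge2$ we use Federer's dimension reduction, as in \cite{SU1}.

By \eqref{mono} and Theorem~\ref{compactness}, any sequence of blow-ups $u(x+r_j\,\cdot)$ subconverges, up to left translations and strongly in $W^{1,2}_{\rm loc}(\R^m)$, to a minimizer which is homogeneous of degree zero. By \eqref{mono}, $\Theta_u(x)$ is upper semicontinuous jointly in $x$ and $u$ under such convergence.

Suppose that $\cH^s(\{\Theta_u\ge\eps\})>0$ for some $\eps>0$ and $s>m-3$. Blow up at a point where this set has positive upper density with respect to the Hausdorff content $\cH^s_\infty$. We obtain a homogeneous minimizer with the same property. If it is invariant under translations along a subspace $W$ with $\dim W<s$, we can repeat the blow-up at a point outside $W$. The new minimizer is invariant along a larger subspace.

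After finitely many steps we have a nonconstant homogeneous minimizer which depends on at most two variables. Such a mapping cannot have locally finite energy, a contradiction.

For $n=2$, the mapping in the proof of Theorem~\ref{main} has $\Theta_u>0$ on a subspace of dimension $m-3$.
\end{proof}

\section{H\"older continuity in dimensions three and four}\label{holder}

Schoen and Uhlenbeck \cite{SU2} exclude homogeneous minimizers into spheres by deforming them along conformal vector fields. We use conformal transformations of the Heisenberg group instead. They preserve horizontality even when their parameter depends on $x$, provided that they move into an unused direction. Passing to $n=\infty$ makes such directions available. The function $\frac12|z|^2+it$ which appears below also plays a central role in \cite{SW}.

\begin{lemma}\label{stability}
Let $u=(z,t)\in W^{1,2}(\B^m,\Heis^\infty)$ be a minimizer whose first two coordinates vanish. Let $c>0$, and suppose that $F=c+\frac12|z|^2+it$ belongs to $L^2$. Then for every real $\eta\in C_0^\infty(\B^m)$,
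$$
\int(\Real F)\,|\nabla z|^2\eta^2\le\int|F|^2|\nabla\eta|^2 .
$$
\end{lemma}

\begin{proof}
Call a pair $(Z,F)$ of mappings, absolutely continuous on almost all lines, \emph{admissible} if
$$
\Real F=\tfrac12|Z|^2>0,\qquad dF=\langle Z,dZ\rangle .
$$
This says that $(Z,\Imag F)$ is horizontal. Two operations preserve admissibility.

The first is the addition of a real coordinate, $(Z,F)\mapsto((\eta,Z),F+\frac12\eta^2)$. The second is the Kor\'anyi inversion $(Z,F)\mapsto(Z/F,1/F)$. Indeed, since $|Z|^2=F+\bar F$,
$$
\Bigl\langle\frac ZF,d\frac ZF\Bigr\rangle=\frac{(F-|Z|^2)\,dF}{\bar FF^2}=d\frac1F,
\qquad
\Bigl|\nabla\frac ZF\Bigr|^2=\frac{|\nabla Z|^2}{|F|^2}.
$$

Start with $Z=(\sqrt{2c},z_3,z_4,\dots)$ and the given $F$. Invert, add the coordinate $\eps\eta$, and invert again. The result is the mapping
$$
Z_\eps=\frac{(\eps\eta F,\,Z)}{1+\frac12\eps^2\eta^2F},
\qquad
|\nabla Z_\eps|^2=\frac{|\nabla z|^2+\eps^2|F|^2|\nabla\eta|^2}{|1+\frac12\eps^2\eta^2F|^2}.
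$$
The denominators have modulus at least one. So $Z_\eps$ is in $W^{1,2}$, and it is isotropic. Outside the support of $\eta$ it differs from $z$ by a constant vector. Minimality gives
$$
\int|\nabla z|^2\,\frac{1-|1+\frac12\eps^2\eta^2F|^{-2}}{\eps^2}\le\int|F|^2|\nabla\eta|^2 .
$$
The integrand on the left is nonnegative. Let $\eps\to0$ and use Fatou's lemma.
\end{proof}

\begin{proposition}\label{liouville}
Let $m\in\{3,4\}$, and let $u=(z,t)\in W^{1,2}(\B^m,\Heis^\infty)$ be a minimizer whose first two coordinates vanish. If $u$ is homogeneous of degree zero, and $z$ and $t$ have mean zero, then $u$ is constant.
\end{proposition}

\begin{proof}
All integrals in this proof are over $\Sph^{m-1}$, with respect to normalized measure. Suppose that $N=\int|z|^2>0$, and take $c=N/2$. Then $\int F=N$. Moreover $F\in L^2$, because $d_{cc}(u,0)\in W^{1,2}(\Sph^{m-1})\subset L^4$.

Apply Lemma~\ref{stability} with radial functions $\eta$. The sharp constant in Hardy's inequality is $(m-2)^2/4$, and so
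\begin{equation}\label{conestab}
\int(|z|^2+N)|\nabla z|^2\le\frac{(m-2)^2}2\int|F|^2 .
\end{equation}
On the other hand, $dF=\langle z,dz\rangle$ gives $|\nabla F|\le|z||\nabla z|$. The first nonzero eigenvalue of $\Sph^{m-1}$ is $m-1$. Applying the Poincar\'e inequality to $F$ and to $z$, we get
$$
\int(|z|^2+N)|\nabla z|^2\ge(m-1)\Bigl(\int|F-N|^2+N^2\Bigr)=(m-1)\int|F|^2 .
$$
Together with \eqref{conestab} this gives $2(m-1)\le(m-2)^2$, which is false for $m=3$ and $m=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}(b)]
We claim that there is an integer $j\ge2$ such that, for all finite $n\ge j$, every minimizer $u\in W^{1,2}(\B^m,\Heis^n)$ satisfies
\begin{equation}\label{decay}
j^{m-2}E(u,B_{1/j})\le(1-1/j)\,E(u,\B^m).
\end{equation}
Otherwise there are minimizers $u_j$ into $\Heis^{n_j}$, $n_j\ge j$, which violate \eqref{decay}. After dilations of the targets, $E(u_j,\B^m)=1$. By \eqref{mono},
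$$
1-1/j\le r^{2-m}E(u_j,B_r)\le1\qquad\text{for }1/j\le r\le1 .
$$
The limit $u$ given by Theorem~\ref{compactness} then has $r^{2-m}E(u,B_r)=1$ for all $r<1$. So it is homogeneous and nonconstant. This contradicts Proposition~\ref{liouville}, and the claim follows.

Rescaling and iterating \eqref{decay} gives $E(u,B(x,r))\le Cr^{m-2+2\alpha}$ locally uniformly, with $\alpha>0$ depending only on $j$. By Morrey's lemma the functions $d_{cc}(u,q)$ are locally $\alpha$-H\"older continuous, uniformly for $q$ in a countable dense subset of $\Heis^n$. Hence so is $u$.
\end{proof}

\section{Minimizers into the first Heisenberg group}\label{tree}

Wenger and Young \cite{WY2} proved that Lipschitz mappings from a ball into $\Heis^1$ factor through a tree. We need a version for mappings which are not known to be continuous. Recall that an $\R$-tree is a uniquely geodesic space in which two geodesic segments that meet only at a common endpoint form a geodesic segment.

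\begin{proposition}\label{factor}
Let $B$ be a ball and $u=(z,t)\in W^{1,2}(B,\Heis^1)$. There are a complete separable $\R$-tree $(Y,d)$, a $1$-Lipschitz mapping $\pi:Y\to\Heis^1$, and a measurable mapping $\Phi:B\to Y$ with $u=\pi\circ\Phi$ a.e., such that for every $e\in\R^m$
\begin{equation}\label{treeenergy}
d(\Phi(x),\Phi(x+e))\le\int_0^1|\partial_ez(x+se)|\,ds\quad\text{for a.e.\ }x\in B\cap(B-e).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA$ be the set of real $g\in W^{1,2}(B)$ such that $|\partial_eg|\le|\partial_ez|$ a.e.\ for every $e$. It is closed in $L^2$, and closed under maxima and minima. Choose a sequence $(g_i)$ which is $L^2$-dense among the elements of $\cA$ with mean zero.

By the pointwise Poincar\'e inequalities, the $g_i$ are dominated by a single $L^2$ function. Moreover $\Phi=(g_i):B\to\ell^\infty$ is Lipschitz on each of countably many sets which cover almost all of $B$. Let $Y$ be the support of the image of Lebesgue measure under $\Phi$. Then $Y$ is complete and separable, $\Phi\in Y$ a.e., and \eqref{treeenergy} holds. We use two facts.

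\begin{itemize}
\item[(i)] If $H:Y\to\R$ is $1$-Lipschitz, then $H\circ\Phi\in\cA$. Indeed, $H\circ\Phi$ is a countable infimum of functions of the form $c+\sup_i|g_i-c_i|$.
\item[(ii)] Every $g\in\cA$ equals $H\circ\Phi$ a.e.\ for a unique continuous $H$, and $H$ is $1$-Lipschitz. Indeed, up to a constant, $g$ is an a.e.\ limit of functions $g_i$. The corresponding coordinate functions converge on a dense subset of $Y$, and hence on $Y$.
\end{itemize}
By (ii) applied to the functions $d_{cc}(u,q)$, for $q$ in a countable dense set, $u=\pi\circ\Phi$ with $\pi$ $1$-Lipschitz. It remains to show that $Y$ is an $\R$-tree.

\emph{The space $Y$ is a length space.} Let $d_\eps(y_0,y)\in[0,\infty]$ be the infimum of the lengths of chains from $y_0$ to $y$ with steps at most $\eps$. For $L>0$, the function $H=\min\{d_\eps(y_0,\cdot),L\}$ is Lipschitz, and it is $1$-Lipschitz on sets of diameter at most $\eps$. By (i) and the locality of weak derivatives, $H\circ\Phi\in\cA$. By (ii), $H$ is $1$-Lipschitz. Hence $d_\eps=d$ for all $\eps$. So $Y$ has approximate midpoints, and being complete, it is a length space.

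\emph{The space $Y$ contains no rectifiable Jordan curve.} Let $f,g$ be bounded $1$-Lipschitz functions on $Y$. The differentials of $f\circ\Phi$ and $g\circ\Phi$ vanish on $\ker Dz$, which has codimension at most one. So the form $(f\circ\Phi)\,d(g\circ\Phi)$ is closed. By (ii) it equals $d(H\circ\Phi)$ for some Lipschitz function $H$.

Fix $y_0\in Y$ and put $K=H-H(y_0)-f(y_0)(g-g(y_0))$. Then
$$
|\partial_e(K\circ\Phi)|\le d(\Phi,y_0)\,|\partial_ez| .
$$
For $r>0$ let $K_r=\min\{|K|,\ 2r(2r-d(\cdot,y_0))_+\}$. We have $K_r\circ\Phi\in2r\cA$, so $K_r$ is $2r$-Lipschitz by (ii). If $d(y,y_0)<r$, it follows that $|K(y)|=K_r(y)\le2r\,d(y,y_0)$. Thus
$$
\bigl|H(y)-H(y_0)-f(y_0)(g(y)-g(y_0))\bigr|\le2d(y,y_0)^2 .
$$
Summing over fine partitions shows that $\int_\gamma f\,dg=0$ for every closed rectifiable curve $\gamma$.

Suppose now that $\gamma$ is a rectifiable Jordan curve. Split it into two arcs with endpoints $y_0,y_1$, and let $D=d(y_0,y_1)$. The arcs meet the set $\{D/3\le d(\cdot,y_0)\le2D/3\}$ in disjoint compact sets $C_1,C_2$, at some distance $\delta>0$ from each other. Let $g$ be $d(\cdot,y_0)$ truncated to $[D/3,2D/3]$, and let $f=\min\{\dist(\cdot,C_2),\delta\}$. Then $|\int_\gamma f\,dg|=\delta D/3\ne0$, a contradiction.

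Consequently any two points of $Y$ are joined by exactly one rectifiable arc. Since $Y$ is a length space, this arc is a geodesic. Hence $Y$ is an $\R$-tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}(a)]
Let $B\Subset\Omega$ be a ball, and factor $u=\pi\circ\Phi$ on $B$. Let $E$ also denote the Korevaar--Schoen energy of mappings into $Y$, normalized to be the Dirichlet integral for Euclidean targets. It is a limit of averaged squared difference quotients. So it does not increase under $1$-Lipschitz mappings of the target, and \eqref{treeenergy} gives $E(\Phi,B)\le E(u,B)$.

Let $\Psi:B\to Y$ have finite energy and the same trace as $\Phi$. Let $\pi':Y\to\C$ be the first component of $\pi$. Then $w=\pi'\circ\Psi$ has the same trace as $z$. We claim that $w$ is isotropic.

Let $P_l$ be the nearest point projection of $Y$ onto the finite subtree spanned by the first $l$ points of a dense sequence. The mapping $\pi'\circ P_l\circ\Psi$ takes values in a set of zero area. By the coarea formula it has rank at most one a.e., and so it is isotropic. These mappings have bounded energies and converge to $w$ in $L^2$. The claim follows from Lemma~\ref{weak}.

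Since $u$ is a minimizer,
$$
E(\Phi,B)\le E(u,B)\le\int_B|\nabla w|^2\le E(\Psi,B).
$$
Thus $\Phi$ solves the Dirichlet problem in $Y$. A complete $\R$-tree is nonpositively curved, and solutions of the Dirichlet problem in complete nonpositively curved spaces are locally Lipschitz in the interior \cite[Theorem~2.4.6]{KS}. Hence $\Phi$ is locally Lipschitz in $B$, and so is $u=\pi\circ\Phi$.
\end{proof}

\end{document}
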